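\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{sub}{}[section]
\newtheorem{subsub}{}[sub]
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\ki}{\mathcal I}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\kk}{\mathcal K}
\newcommand{\km}{\mathcal M}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Obstructed Prym-canonical ribbons]{Obstructed ribbons on
Prym-canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em ribbon} on a smooth curve $C$ is a scheme that looks locally like the
divisor $2C$ on a smooth surface. When the Gaussian map of a canonical curve
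of genus $\geq 11$ and Clifford index $\geq 3$ is not surjective, the
resulting ribbons come from surfaces.

We show that the analogous statement for Prym-canonical curves is false,
whatever lower bound is imposed on the Clifford index. In every genus
$g\geq170$ there is a Prym-canonical curve $C\subset\P_{g-2}$ of Clifford index
at least $g/10$, whose Gaussian map is not surjective, and which lies on no
surface with normal bundle $\omega_C$. In infinitely many genera $C$ carries an
embedded ribbon with this normal bundle that does not even extend to a triple
curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected projective curve over $\C$. A {\em primitive
multiple curve} of multiplicity $n$ on $C$ is a scheme $C_n$ with support $C$
which is locally isomorphic to the divisor $nC$ on a smooth surface
(cf.~\cite{BF}). The powers of the ideal of $C$ define subschemes
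$C=C_1\subset C_2\subset\cdots\subset C_n$. For $n\geq2$ the ideal $L$ of $C$
in $C_2$ is a line bundle on $C$, the {\em conormal bundle} of $C_n$, and the
ideal of $C_i$ in $C_{i+1}$ is $L^i$. For $n=2$ one speaks of {\em ribbons}
(cf.~\cite{BE}).

Suppose that $C$ is embedded in a projective space. A surface which contains
$C$ and is smooth along it gives embedded primitive curves of all
multiplicities. This paper concerns the converse problem, that of recovering
the surface from a ribbon, when $C$ is Prym-canonical.

\begin{sub}Motivation -- \rm
The {\em Gaussian map} of a line bundle $H$ on $C$ is
\[\Phi_H:\textstyle\bigwedge^2H^0(H)\lra H^0(H^2\ot\omega_C),\qquad
a\wedge b\longmapsto b\,da-a\,db .\]
For $H=\omega_C$ it is the {\em Wahl map}. J.~Wahl proved in \cite{W1} that it
is not surjective if $C$ is a hyperplane section of a K3 surface, and C.~Voisin
interpreted its cokernel in terms of ribbons in \cite{V}. Conversely, a
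canonical curve of genus $\geq11$ and Clifford index $\geq3$ whose Wahl map is
not surjective is a hyperplane section of a surface other than a cone. This is
due to Wahl \cite{W2} and to E.~Arbarello, A.~Bruno and E.~Sernesi \cite{ABS}.

A {\em Prym curve} is a pair $(C,\eta)$, where $\eta$ is a non trivial line
bundle with $\eta^2\simeq\ko_C$. Let $g$ be the genus of $C$. If
$\omega_C\ot\eta$ is very ample, it defines the {\em Prym-canonical} embedding
$C\subset\P_{g-2}$. The {\em Prym--Gaussian map} $\Phi_{\omega_C\ot\eta}$ cannot
be surjective if $g\leq 11$, for dimension reasons, and it is surjective for a
general Prym curve of genus $g\geq12$ (cf.~\cite{CV}).

We call an integral surface $S\subset\P_{g-2}$ containing $C$ {\em admissible}
if the conormal sheaf of $C$ in $S$ is isomorphic to $\omega_C^{-1}$. In
\cite{ABL}, Arbarello, Bruno and M.~Lelli-Chiesa ask when an embedded curve
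lies on a surface with prescribed conormal bundle (Question 1.1), and they
reprove the theorem of \cite{W2} by extending a ribbon to primitive curves of
all multiplicities. They then raise the problem for Prym-canonical curves and
admissible surfaces. Here the ribbons are governed by the cokernel of the
Prym--Gaussian map (\cite{ABL}, Proposition 4.1). They give two classes of
examples, on abelian surfaces and on Nikulin surfaces. In the first class the
ribbon is {\em integrable}, i.e. it is the intersection of a quadric and a
2-dimensional scheme. In the second class it is not. But in both there is an
admissible surface, so the Prym analogue of the theorem of Wahl and
Arbarello--Bruno--Sernesi was left undecided:

\medskip
{\em If the genus and the Clifford index of $C$ are large enough and the
Prym--Gaussian map is not surjective, does $C$ lie on an admissible surface?}
\end{sub}

\begin{sub}Main results -- \rm The answer is negative.

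\begin{subsub}\label{thA}{\bf Theorem: } Let $\Gamma$ be a general curve of
genus $h\geq12$, and $\Delta$ an effective divisor (possibly zero) of degree
$\delta\neq1$ on $\Gamma$. There exists a Prym curve $(C,\eta)$ of genus
\[g \ = \ 11h-10+4\delta ,\]
with $C$ a triple cover of $\Gamma$, such that
\begin{enumerate}
\item[(i)] $\omega_C\ot\eta$ is very ample, and $\Cliff(C)\geq 3h/2$.
\item[(ii)] The cokernel of the Prym--Gaussian map has dimension
$h^0(\ko_\Gamma(\Delta))\geq1$.
\item[(iii)] The Wahl map of $C$ is surjective.
\item[(iv)] $C$ lies on no admissible surface.
\end{enumerate}
\end{subsub}

\begin{subsub}\label{cor}{\bf Corollary: } For every $g\geq170$ there exists a
Prym-canonical curve of genus $g$ and Clifford index at least $g/10$, whose
Prym--Gaussian map is not surjective, and which lies on no admissible surface.
\end{subsub}

If $\delta>0$ the cokernel does not even give an embedded ribbon. One could hope
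to repair the statement by assuming that such a ribbon exists, as in \cite{ABL},
or by allowing limits, as in \cite{ABS}. The case $\delta=0$ shows that neither
is enough.

\begin{subsub}\label{thB}{\bf Theorem: } Suppose that $\Delta=0$, so that
$g=11h-10$. Then the curve of theorem \ref{thA} can be chosen so that:

{\bf 1 -- } There is exactly one ribbon $X\subset\P_{g-2}$ on $C$ with conormal
bundle $\omega_C^{-1}$.

{\bf 2 -- } No primitive triple curve of $\P_{g-2}$ contains $X$, and $X$ is not
integrable.

{\bf 3 -- } In any family of Prym curves containing $(C,\eta)$, the members
sufficiently close to $(C,\eta)$ lie on no admissible surface.
\end{subsub}

In particular $(C,\eta)$ is not a limit of the abelian or Nikulin examples of
\cite{ABL}.
\end{sub}

\begin{sub}The construction -- \rm
We start from a curve $B\subset\P_3$ of genus 2 and degree 5 which lies on a
quadric cone and passes through its vertex. The divisor $2B$ of the cone is a
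ribbon, but $3B$ is not primitive. After blowing up a suitable chord of $B$, the
whole configuration is fibered over $\P_1$, and we pull it back by a morphism
$\Gamma\to\P_1$. If this morphism is given by a pencil of canonical divisors, the
pull-back of $2B$ has exactly the conormal bundle $\omega_C^{-1}$. The base
change makes the Clifford index large and preserves the obstruction at the
vertex.

To compute the Gaussian maps we use the scroll spanned by the fibers of
$C\to\Gamma$. This is a standard method for canonical curves with a covering of
small degree (see for example \cite{CM}).
\end{sub}

\begin{sub}Limits of the results -- \rm
Our curves have gonality $3\lfloor(h+3)/2\rfloor$, so they are not
Brill--Noether general. We do not decide the question for Brill--Noether general
curves of large genus. Nor do we decide it for ribbons whose ideal is generated
by quadrics (cf.~\ref{rem}).
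\end{sub}

\begin{sub}Notation: \rm If $Z$ is a closed subscheme of $W$, we write
$\ki_{Z,W}$ (or $\ki_Z$) for its ideal sheaf and $N_{Z/W}$ for its normal sheaf.
Projective bundles parametrize quotients of rank 1. We often omit $\ot$ between
line bundles.
\end{sub}

\section{Preliminaries}

\begin{sub}{\sc Embedded ribbons}\label{rib}\rm\medskip

Let $C$ be a smooth curve in a projective space $\P$, and $L$ a line bundle on
$C$. The ideal of a ribbon $X\subset\P$ on $C$ with conormal bundle $L$ is the
kernel of a surjection $\ki_C\to L$. Hence these ribbons correspond bijectively
to the nowhere vanishing sections of $N_{C/\P}\ot L$, up to scalars. A ribbon is
a local complete intersection, so $\ki_X\ot\ko_C$ is a vector bundle on $C$.

\begin{subsub}{\bf Definition: } We say that $X$ is {\em strongly obstructed} if
\[\Hom(\ki_X\ot\ko_C,L^2) \ = \ 0 .\]
\end{subsub}

\begin{subsub}\label{obs}{\bf Proposition: } Suppose that $X$ is strongly
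obstructed.

{\bf 1 -- } No primitive triple curve of $\P$ contains $X$.

{\bf 2 -- } If $L^2\simeq\ko_C(-2)$, then $X$ is not integrable.
\end{subsub}

\begin{proof} Let $C_3$ be a primitive triple curve containing $X$. Since
$\ki_C^2\subset\ki_X$ we have $X\subset C_2$. The surjection of line bundles
$\ki_C/\ki_{C_2}\to\ki_C/\ki_X$ is an isomorphism, so $X=C_2$. Thus
$\ki_X/\ki_{C_3}\simeq L^2$ is a quotient of $\ki_X\ot\ko_C$. This proves 1-.

Suppose that $X=S\cap Q$, where $Q$ is a quadric and $\dim(S)=2$. The equation of
$Q$ generates $\ki_{X,S}$, so $\ki_{X,S}\ot\ko_C$ is a quotient of $\ko_C(-2)$. A
2-dimensional component of $S$ meets $Q$ in a curve, hence contains $C$. So
$\ki_{X,S}$ is non zero at the generic point of $C$, and by Nakayama's lemma so
is $\ki_{X,S}\ot\ko_C$. It follows that
$\ki_{X,S}\ot\ko_C\simeq\ko_C(-2)\simeq L^2$. This is again a quotient of
$\ki_X\ot\ko_C$, which proves 2-.
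\end{proof}

\begin{subsub}\label{adm}\rm Let $C$ be a Prym-canonical curve on an admissible
surface $S$. By Nakayama's lemma $\ki_{C,S}$ is locally principal. Hence $C$ is a
Cartier divisor and $S$ is smooth along $C$. So $2C$ is a ribbon with conormal
bundle $\omega_C^{-1}$, contained in the primitive triple curve $3C$.
\end{subsub}
\end{sub}

\begin{sub}{\sc Gaussian maps}\rm\medskip

Let $\kf$, $\kg$ be vector bundles on a smooth projective curve $\Gamma$. Let
$R(\kf,\kg)$ be the kernel of the multiplication
\[\mu_{\kf,\kg}:H^0(\kf)\ot H^0(\kg)\lra H^0(\kf\ot\kg) .\]
The Gaussian map
\[\Phi_{\kf,\kg}:R(\kf,\kg)\lra H^0(\kf\ot\kg\ot\omega_\Gamma)\]
sends $\sum a_k\ot b_k$ to $\sum da_k\ot b_k$. The derivatives are taken in a
local frame of $\kf$, and the result does not depend on the frame. If $H$ is a
line bundle, $\Phi_{H,H}$ vanishes on the symmetric tensors of $R(H,H)$, so it
has the same image as $\Phi_H$.

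The next statement is contained in \cite{ABL}, (2.10) and Proposition 4.1.

\begin{subsub}\label{cork}{\bf Proposition: } Let $C\subset\P=\P_{g-2}$ be a
Prym-canonical curve and $H=\omega_C\eta$. If $\mu_{H,H}$ is surjective, then
\[\coker(\Phi_H) \ \simeq \ H^0(N_{C/\P}\ot\omega_C^{-1})^* .\]
\end{subsub}

\begin{proof} Since $H^1(H)=0$, the Euler sequence gives
$H^0(\Omega_\P\ot H^2)=R(H,H)$ and $H^1(\Omega_\P\ot H^2)=\coker(\mu_{H,H})=0$.
The conormal sequence then gives $\coker(\Phi_H)\simeq H^1(N_{C/\P}^*\ot H^2)$.
We conclude by Serre duality, since $H^2\simeq\omega_C^2$.
\end{proof}

We will use the following known results.

\begin{subsub}\label{known}{\bf Theorem: } Let $\Gamma$ be a smooth projective
curve of genus $h\geq2$, and $L_1$, $L_2$ line bundles on $\Gamma$ of degrees
$d_1$, $d_2$.
\begin{enumerate}
\item[(a)] If $d_1,d_2\geq2h+1$, then $\mu_{L_1,L_2}$ is surjective
{\rm(\cite{Mu}, Theorem 6)}.
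\item[(b)] If $d_1,d_2\geq2h+2$ and $d_1+d_2\geq6h+3$, then $\Phi_{L_1,L_2}$ is
surjective {\rm(\cite{BEL}, Theorem 1)}.
\item[(c)] If $\Cliff(\Gamma)\geq2$ and $d_1\geq4h+1$, then
$\Phi_{\omega_\Gamma,L_1}$ is surjective {\rm(\cite{BEL}, Theorem 2)}.
\item[(d)] If $\Gamma$ is general and $h\geq12$, then its Wahl map is surjective
{\rm\cite{CHM}}, $\mu_{\omega_\Gamma,\omega_\Gamma}$ is surjective, and
$\gon(\Gamma)=\lfloor(h+3)/2\rfloor$ {\rm\cite{ACGH}}.
\item[(e)] If $h\geq4$, then $\Cliff(\Gamma)\geq\gon(\Gamma)-3$ {\rm\cite{CoM}}.
\end{enumerate}
\end{subsub}
\end{sub}

\section{A ribbon on a curve of genus 2}

\begin{sub}{\sc A triple cover of $\P_1$}\rm\medskip

Let $B$ be a smooth curve of genus 2, $\kappa$ its canonical bundle, and $w_1$,
$w_2$ two distinct Weierstrass points. The line bundle $\eps=\ko_B(w_1-w_2)$ has
order 2, and $\kappa\eps\simeq\ko_B(w_1+w_2)$. For $p\in B$ let
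\[T \ = \ \kappa\eps(p) .\]
It has degree 3, and $h^0(T)=2$.

\begin{subsub}\label{T}{\bf Lemma: } For general $p$ we have
$H^0(T\kappa^{-1})=0$, and $T$ defines a triple cover $\tau:B\to\P_1$ with 8
simple branch points.
\end{subsub}

\begin{proof} A point $x$ is a base point of $T$ if and only if
$T(-x)\simeq\kappa$, i.e. $\eps(p)\simeq\ko_B(x)$. This implies $x\neq p$ and
$2x\sim2p$, so that $p$ is a Weierstrass point. For every other $p$, the pencil
$|T|$ has no base point and $H^0(T\kappa^{-1})=0$.

Suppose that $\tau$ has a point of total ramification for infinitely many $p$.
Then the morphism $x\mapsto\ko_B(3x)$ and the embedding $p\mapsto\kappa\eps(p)$
have the same image in $\Pic^3(B)$. We get a non constant morphism $f:B\to B$
such that $\ko_B(3x)\simeq\kappa\eps(f(x))$. It is an automorphism, and it
induces the multiplication by 3 on the Jacobian, which is absurd. The number of
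branch points is given by Hurwitz's formula.
\end{proof}

We fix such a point $p$, which is not a Weierstrass point. The relative canonical
bundle of $\tau$ is $\omega_\tau=\kappa T^2$, of degree 8. The bundles
$\tau_*\kappa$ and $\tau_*(\kappa\eps)$ have rank 3 and degree $-2$. They have no
summand of positive degree, and they have respectively 2 and 1 independent
sections. Hence
\begin{equation}\label{split}
\tau_*\omega_\tau\simeq\ko(2)^{\oplus2}\oplus\ko ,\qquad
\tau_*(\omega_\tau\eps)\simeq\ko(2)\oplus\ko(1)^{\oplus2} .
\end{equation}

\begin{subsub}\label{mult}{\bf Lemma: } Let $H_0$ be $\omega_\tau$ or
$\omega_\tau\eps$, and $\kf_0=\tau_*H_0$. The multiplication
$\kf_0\ot\kf_0\to\tau_*(H_0^2)$ is surjective, and its kernel $\kg_0$ is a sum of
line bundles of degrees $\geq0$.
\end{subsub}

\begin{proof} Surjectivity holds because $H_0$ is trivial near each fiber of
$\tau$. The line bundles $H_0$ and $H_0T^{-1}$ have degrees 8 and 5, so
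$\mu_{H_0,H_0T^{-1}}$ is surjective by \ref{known}~(a). This map factors through
$H^0(\kf_0\ot\kf_0(-1))$, and $H^1(\kf_0\ot\kf_0(-1))=0$ by \eqref{split}. Hence
$H^1(\kg_0(-1))=0$.
\end{proof}

Let $R_0$ be the ramification divisor of $\tau$. The differential of a function
coming from $\P_1$ vanishes on $R_0$. So the formula
$a\wedge b\mapsto(b\,da-a\,db)_{\mid R_0}$ defines a morphism of
$\ko_{\P_1}$-modules
\[W_0:\textstyle\bigwedge^2\tau_*\omega_\tau\lra
\tau_*\big((\omega_\tau^2\kappa)_{\mid R_0}\big) .\]

\begin{subsub}\label{wr}{\bf Lemma: } The morphism $W_0$ is surjective, and its
kernel is isomorphic to $\ko_{\P_1}^{\oplus3}$.
\end{subsub}

\begin{proof} Consider a branch point, with fiber $2r+r'$. The fiber of
$\tau_*\omega_\tau$ at this point is $F_r\oplus F_{r'}$, where
$F_r=\omega_{\tau\mid2r}$ and $F_{r'}=\omega_{\tau\mid r'}$. On this fiber $W_0$
is the projection onto $\bigwedge^2F_r$ followed by an isomorphism. So $W_0$ is
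surjective.

By relative duality and \eqref{split} we have
\[\textstyle\bigwedge^2\tau_*\omega_\tau \ \simeq \
(\tau_*\omega_\tau)^*\ot\ko(4) \ \simeq \ \tau_*(T^4) .\]
The duality isomorphism is $\tau_*\ko_B$-linear, so it respects the decomposition
of the fiber according to $r$ and $r'$. The projection onto $\bigwedge^2F_r$
corresponds to the projection onto $F_{r'}^*$, i.e. to the evaluation at $r'$.
Hence $\ker(W_0)\simeq\tau_*(T^4(-R'))$, where $R'$ is the sum of the 8 points
$r'$. Now $\ko_B(R')\simeq T^8(-2R_0)\simeq T^4\kappa^{-2}$, so
$\ker(W_0)\simeq\tau_*(\kappa^2)$.

The line bundle $\kappa^2T^{-1}$ has Euler characteristic 0, and
$h^1(\kappa^2T^{-1})=h^0(T\kappa^{-1})=0$ by lemma \ref{T}. So $\ker(W_0)(-1)$
has no cohomology, and is isomorphic to $\ko(-1)^{\oplus3}$.
\end{proof}
\end{sub}

\begin{sub}{\sc The quadric cone}\label{cone}\rm\medskip

The line bundle
\[A \ = \ \kappa\eps T \ \simeq \ T(w_1+w_2) \ \simeq \ \kappa^2(p)\]
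has degree 5 and embeds $B$ in $\P_3$. The projection from $p$ is given by
$|\kappa^2|$, and maps $B$ two-to-one onto a conic. So $B$ lies on a quadric cone
$Q$ with vertex $p$. The points $w_1$, $w_2$ are smooth points of $Q$ on distinct
rulings. Hence the line $\ell$ joining them meets $Q$ transversally, at these two
points only. The planes containing $\ell$ cut out $w_1+w_2+|T|$ on $B$.

Let $Y_0$ be the blow-up of $\P_3$ along $\ell$, and $E$ its exceptional divisor.
It is the projective bundle $\P(\ko(1)\oplus\ko^{\oplus2})$ over $\P_1$. We
identify $B$ with its strict transform. Then $E_{\mid B}=w_1+w_2$, and the
projection $Y_0\to\P_1$ induces $\tau$. The restriction morphism
$\ko(1)\oplus\ko^{\oplus2}\to\tau_*A$ is bijective on global sections, and
$\tau_*A$ is globally generated of rank 3 by \eqref{split}. So this morphism is
an isomorphism, and $B\subset Y_0$ is the natural embedding of $B$ in
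$\P(\tau_*A)$.

Let $S_0\subset Y_0$ be the inverse image of $Q$, i.e. the blow-up of $Q$ at
$w_1$ and $w_2$. Its only singular point is the node $p$. Since $B$ is smooth,
there are analytic coordinates at $p$ in which
\[S_0=\{xy=z^2\},\qquad B=\{y=z=0\} .\]
Thus $B_2=2B$ is a Cartier divisor on $S_0$, with ideal $(y,z^2)$ in $Y_0$ near
$p$. It is a ribbon on $B$.

\begin{subsub}\label{base}{\bf Proposition: 1 -- } There is an exact sequence
\[0\lra\omega_\tau T\lra N_{B/Y_0}\lra\omega_\tau\kappa(-p)\lra0 ,\]
and $B_2$ is the ribbon defined by the subbundle $\omega_\tau T$, of degree $11$.

{\bf 2 -- } The vector bundle $\ki_{B_2,Y_0}\ot\ko_B$ is an extension of a line
bundle of degree $-21$ by a line bundle of degree $-10$.
\end{subsub}

\begin{proof} We have $\ko_{Y_0}(S_0)_{\mid B}\simeq A^2$. The differential of the
equation of $S_0$ is a morphism $N_{B/Y_0}\to A^2$ which vanishes only at $p$,
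where it is $x\,dy$. So its image is $A^2(-p)\simeq\omega_\tau\kappa(-p)$, and its
kernel is the subbundle defining $B_2$. Since
$\omega_{Y_0}\simeq\ko_{\P_3}(-4)\ot\ko(E)$, we have
\[\det(N_{B/Y_0}) \ \simeq \ \kappa A^4(-w_1-w_2) \ \simeq \ A^4\eps .\]
Hence the kernel is $A^2\eps(p)\simeq\kappa^2T^2\eps(p)\simeq\omega_\tau T$. This
proves 1-.

The class group of $Q$ is generated by a ruling, and $B$ has degree 5, so
$\ko_Q(2B)\simeq\ko_Q(5)$. Hence
$\ko_{S_0}(B_2)_{\mid B}\simeq A^5(-2w_1-2w_2)$, of degree 21. The Cartier
divisors $B_2\subset S_0\subset Y_0$ give an exact sequence
\[0\lra\ko_{Y_0}(-S_0)_{\mid B}\lra\ki_{B_2,Y_0}\ot\ko_B\lra
\ko_{S_0}(-B_2)_{\mid B}\lra0 ,\]
whence 2-.
\end{proof}
\end{sub}

\section{Prym curves obtained by base change}

\begin{sub}{\sc Definition}\rm\medskip

Let $\Gamma$, $\Delta$ be as in theorem \ref{thA}, and
\[M=\omega_\Gamma(\Delta),\qquad m=\deg(M)=2h-2+\delta .\]
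Since $\delta\neq1$, $M$ is globally generated. Choose a morphism
$\varphi:\Gamma\to\P_1$ with $\varphi^*\ko(1)\simeq M$. After composing it with a
general automorphism of $\P_1$, we may assume that $\varphi$ and $\tau$ have no
common branch point. Let
\[C \ = \ B\times_{\P_1}\Gamma ,\]
with its projections $\rho:C\to B$, of degree $m$, and $\pi:C\to\Gamma$, of
degree 3. The curve $C$ is smooth. It is connected, being an ample divisor in
$B\times\Gamma$. We have
\begin{equation}\label{can}
\rho^*T\simeq\pi^*M ,\qquad
\omega_C\simeq\rho^*\omega_\tau\ot\pi^*\omega_\Gamma .
\end{equation}
So its genus $g$ is given by
\[g-1 \ = \ 4m+3(h-1) \ = \ 11(h-1)+4\delta .\]
Let $\eta=\rho^*\eps$. From \eqref{split} and flat base change we get
\begin{equation}\label{push}
\pi_*\omega_C\simeq(\omega_\Gamma M^2)^{\oplus2}\oplus\omega_\Gamma ,\qquad
\pi_*(\omega_C\eta)\simeq\omega_\Gamma M^2\oplus(\omega_\Gamma M)^{\oplus2} .
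\end{equation}
In particular $H^1(\omega_C\eta)=0$, so $\eta$ is not trivial and $(C,\eta)$ is a
Prym curve.
\end{sub}

\begin{sub}{\sc The Prym-canonical embedding and the Clifford index}
\label{emb}\rm\medskip

Let $Y=Y_0\times_{\P_1}\Gamma$. Since
$\omega_C\eta\simeq\rho^*A\ot\pi^*(\omega_\Gamma M)$, we have
$Y=\P(\pi_*(\omega_C\eta))$, and $C\subset Y$ is the natural embedding. We still
denote by $\pi$ the projection $Y\to\Gamma$. The summands of
$\pi_*(\omega_C\eta)$ have degrees $\geq2h+1$, so $\ko_Y(1)$ is very ample, and
$H^0(\ko_Y(1))=H^0(\omega_C\eta)$. Hence $\omega_C\eta$ is very ample, and the
Prym-canonical embedding factors as
\[C \ \subset \ Y \ \subset \ \P=\P_{g-2} .\]
The curve $C$ is the inverse image of $B$ by the flat morphism $Y\to Y_0$, so
$N_{C/Y}\simeq\rho^*N_{B/Y_0}$.

\begin{subsub}\label{gon}{\bf Proposition: } We have
$\gon(C)=3\lfloor(h+3)/2\rfloor$ and $\Cliff(C)\geq3h/2$.
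\end{subsub}

\begin{proof} Let $f:C\to\P_1$ be a morphism of degree $d>0$ which does not factor
through $\pi$. Since $\pi$ has prime degree, $(\pi,f)$ is birational onto its
image. The Castelnuovo--Severi inequality gives $g\leq3h+2(d-1)$, whence
$d\geq4h-4\geq3\gon(\Gamma)$. So $\gon(C)=3\gon(\Gamma)$. We conclude by
\ref{known}~(d) and (e).
\end{proof}

This proves assertion (i) of theorem \ref{thA}.
\end{sub}

\section{The Gaussian maps of $C$}

\begin{sub}{\sc Reduction to $\Gamma$}\rm\medskip

Let $H$ be $\omega_C$ or $\omega_C\eta$, and $\kf=\pi_*H$. For $j=0,1$, let
\[\nu_j:H^0(\kf\ot\kf\ot\omega_\Gamma^j)\lra H^0(H^2\ot\pi^*\omega_\Gamma^j)\]
be induced by the multiplication $\kf\ot\kf\to\pi_*(H^2)$. We have
$\mu_{H,H}=\nu_0\circ\mu_{\kf,\kf}$, so $R(\kf,\kf)\subset R(H,H)$. Let
\[\Psi_H=\nu_1\circ\Phi_{\kf,\kf}:R(\kf,\kf)\lra
H^0(H^2\ot\pi^*\omega_\Gamma) .\]

\begin{subsub}\label{psi}{\bf Proposition: 1 -- } The maps $\mu_{\kf,\kf}$,
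$\mu_{H,H}$ and $\Psi_H$ are surjective.

{\bf 2 -- } The restriction of $\Phi_{H,H}$ to $R(\kf,\kf)$ is $\Psi_H$ followed
by the inclusion induced by $d\pi:\pi^*\omega_\Gamma\to\omega_C$.
\end{subsub}

\begin{proof} We first check that $\mu_{L_1,L_2}$ and $\Phi_{L_1,L_2}$ are
surjective for any two summands $L_1$, $L_2$ of $\kf$ in \eqref{push}.
\begin{enumerate}
\item[--] If neither is $\omega_\Gamma$, both have degree $\geq4h-4$, and we apply
\ref{known}~(a) and (b).
\item[--] If both are $\omega_\Gamma$, we apply \ref{known}~(d).
\item[--] There remains the pair $(\omega_\Gamma,\omega_\Gamma M^2)$. For the
multiplication we use the base point free pencil trick, with a pencil in
$|\omega_\Gamma|$, and the vanishing $H^1(M^2)=0$. For the Gaussian map we use
\ref{known}~(c), which applies since $\Cliff(\Gamma)\geq4$ and
$\deg(\omega_\Gamma M^2)\geq6h-6$.
\end{enumerate}
So $\mu_{\kf,\kf}$ and $\Phi_{\kf,\kf}$ are surjective. By lemma \ref{mult} the
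morphism $\kf\ot\kf\to\pi_*(H^2)$ is surjective, with kernel
$\varphi^*\kg_0\ot\omega_\Gamma^2$. This is a sum of line bundles of degrees
$\geq4h-4$, so $\nu_0$ and $\nu_1$ are surjective. This proves 1-.

Let $(e_i)$ be a local frame of $\kf$, and $\sum_ka_k\ot b_k\in R(\kf,\kf)$. Write
$a_k=\sum_ia_{ki}e_i$ and $b_k=\sum_jb_{kj}e_j$, where $a_{ki}$, $b_{kj}$ are
functions on $\Gamma$. Then $\sum_ka_{ki}b_{kj}=0$ for all $i$, $j$. So, in a local
trivialization of $H$, the terms containing $de_i$ disappear from
$\sum_kb_k\,da_k$. What is left is $\sum_{i,j,k}b_{kj}\,da_{ki}\,e_ie_j$, which
proves 2-.
\end{proof}
\end{sub}

\begin{sub}{\sc The Prym--Gaussian map}\rm\medskip

Here $H=\omega_C\eta$, so $Y=\P(\kf)$.

\begin{subsub}\label{scroll}{\bf Proposition: } We have
$H^0(C,N_{Y/\P}\ot\omega_C^{-1})=0$.
\end{subsub}

\begin{proof} Let $\km$ be the kernel of the evaluation
$H^0(\kf)\ot\ko_\Gamma\to\kf$. The Euler sequences of $\P$ and of $Y\to\Gamma$ show
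that $\pi^*\km$ is the kernel of $\Omega_\P(1)_{\mid Y}\to\Omega_{Y/\Gamma}(1)$.
Hence we have an exact sequence of vector bundles on $Y$
\[0\lra N_{Y/\P}^*(1)\lra\pi^*\km\lra\pi^*\omega_\Gamma\ot\ko_Y(1)\lra0 ,\]
where the last map is given by differentiating the sections of $\kf$. Restrict it
to $C$ and tensor by $H$:
\[0\lra N_{Y/\P}^*\ot H^2\lra\pi^*\km\ot H\lra\pi^*\omega_\Gamma\ot H^2\lra0 .\]
We have $H^i(C,\pi^*\km\ot H)=H^i(\Gamma,\km\ot\kf)$. For $i=0$ this is
$R(\kf,\kf)$, and the map induced on global sections is $\Psi_H$. For $i=1$ it is
$\coker(\mu_{\kf,\kf})$, since $H^1(\kf)=0$. So proposition \ref{psi} gives
$H^1(C,N_{Y/\P}^*\ot\omega_C^2)=0$, and we conclude by Serre duality.
\end{proof}

\begin{subsub}\label{sect}{\bf Proposition: } The bundle
$N_{C/\P}\ot\omega_C^{-1}$ has a subbundle isomorphic to
$\pi^*\ko_\Gamma(\Delta)$ which contains all its global sections, and
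\[h^0(N_{C/\P}\ot\omega_C^{-1}) \ = \ h^0(\ko_\Gamma(\Delta)) .\]
\end{subsub}

\begin{proof} By proposition \ref{scroll} and the exact sequence
\[0\lra N_{C/Y}\lra N_{C/\P}\lra N_{Y/\P}\ot\ko_C\lra0 ,\]
all the sections lie in $N_{C/Y}\ot\omega_C^{-1}$. Proposition \ref{base}, 1-, and
\eqref{can} give an exact sequence
\[0\lra\pi^*\ko_\Gamma(\Delta)\lra N_{C/Y}\ot\omega_C^{-1}\lra
\rho^*(\kappa(-p))\ot\pi^*\omega_\Gamma^{-1}\lra0 .\]
The direct image of the last term on $\Gamma$ is
$\varphi^*\tau_*(\kappa(-p))\ot\omega_\Gamma^{-1}$. Since $\kappa(-p)T^{-1}$ has
negative degree, $\tau_*(\kappa(-p))$ has no summand of positive degree. So the
last term has no non zero section. Finally
$\pi_*\ko_C\simeq\ko_\Gamma\oplus(M^{-2})^{\oplus2}$ by \eqref{split} and duality,
and $\deg(M^{-2}(\Delta))<0$. Hence
$h^0(\pi^*\ko_\Gamma(\Delta))=h^0(\ko_\Gamma(\Delta))$.
\end{proof}

Assertion (ii) of theorem \ref{thA} follows from propositions \ref{cork},
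\ref{psi} and \ref{sect}.
\end{sub}

\begin{sub}{\sc The Wahl map}\rm\medskip

\begin{subsub}{\bf Proposition: } The map $\Phi_{\omega_C}$ is surjective.
\end{subsub}

\begin{proof} Let $\kf=\pi_*\omega_C$, and let $R=\rho^*R_0$ be the ramification
divisor of $\pi$. By proposition \ref{psi} the image of $\Phi_{\omega_C}$ contains
\[H^0(\omega_C^2\ot\pi^*\omega_\Gamma) \ = \ H^0(\omega_C^3(-R)) .\]
So it is enough to prove that $\Phi_{\omega_C}$ followed by the restriction to $R$
maps onto $H^0(\omega_{C\mid R}^3)$. This composite factors as
\[\textstyle\bigwedge^2H^0(\kf)\lra H^0(\bigwedge^2\kf)\lra
H^0(\omega^3_{C\mid R}) .\]
The first map is surjective because $\mu_{\kf,\kf}$ is. Since $\varphi$ is \'etale
over the branch points of $\tau$, the second map is induced by the morphism
$\varphi^*W_0$ tensored by $\omega_\Gamma^2$. By lemma \ref{wr} this morphism is
surjective, with kernel $(\omega_\Gamma^2)^{\oplus3}$. As
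$H^1(\omega_\Gamma^2)=0$, the second map is surjective too.
\end{proof}

This is assertion (iii) of theorem \ref{thA}.
\end{sub}

\section{The obstruction}

\begin{sub}{\sc The ribbon}\rm\medskip

Suppose that $\Delta=0$. Then $\omega_C\simeq\rho^*(\omega_\tau T)$ by
\eqref{can}, and $\deg(\omega_C)=11m$. Let
\[X \ = \ B_2\times_{\P_1}\Gamma \ \subset \ Y \ \subset \ \P .\]
By proposition \ref{base}, 1-, and the flatness of $\varphi$, it is a ribbon on
$C$ with conormal bundle $\omega_C^{-1}$. By proposition \ref{sect} and \ref{rib}
it is the only such ribbon in $\P$.

\begin{subsub}\label{main}{\bf Theorem: } The ribbon $X$ is strongly obstructed.
\end{subsub}

\begin{proof} We have an exact sequence
\[N_{Y/\P}^*\ot\ko_C\lra\ki_{X,\P}\ot\ko_C\lra\ki_{X,Y}\ot\ko_C\lra0 .\]
It is enough to show that neither of the two outer terms has a non zero morphism
to $\omega_C^{-2}$.

A non zero section of $\omega_C$ embeds $H^0(C,N_{Y/\P}\ot\omega_C^{-2})$ in
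$H^0(C,N_{Y/\P}\ot\omega_C^{-1})$, which vanishes by proposition \ref{scroll}.

By flatness, $\ki_{X,Y}\ot\ko_C\simeq\rho^*(\ki_{B_2,Y_0}\ot\ko_B)$. By
proposition \ref{base}, 2-, this is an extension of line bundles of degrees $-21m$
and $-10m$. Both degrees are greater than $\deg(\omega_C^{-2})=-22m$. Hence
$\Hom(\ki_{X,Y}\ot\ko_C,\omega_C^{-2})=0$.
\end{proof}

\begin{subsub}\label{rem}{\bf Remark: }\rm Choose $\varphi$ \'etale over
$\tau(p)$. Then $X$ is a Cartier divisor on the conic bundle
$S=S_0\times_{\P_1}\Gamma$, which fails to be admissible only because it has
$2h-2$ nodes on $C$. The general conic meets $X$ in a scheme of length 6, so every
quadric containing $X$ contains $S$. Thus the ideal of $X$ is not generated by
quadrics, as in the Nikulin examples of \cite{ABL}.
\end{subsub}
\end{sub}

\begin{sub}{\sc End of the proofs}\rm\medskip

\begin{proof}[Proof of theorem \ref{thA}] Only (iv) remains. By \ref{adm}, an
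admissible surface would give a ribbon with conormal bundle $\omega_C^{-1}$
contained in a primitive triple curve. If $\delta>0$, every section of
$N_{C/\P}\ot\omega_C^{-1}$ has a zero by proposition \ref{sect}, so there is no
such ribbon. If $\delta=0$ the ribbon is $X$, which contradicts theorem \ref{main}
and proposition \ref{obs}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}] Let $\delta\in\{2,\ldots,12\}$ be such
that $4\delta\equiv g-1\pmod{11}$, and let $h=(g+10-4\delta)/11$. Then
$h\geq(g-38)/11\geq12$ and $3h/2\geq g/10$. We apply theorem \ref{thA}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thB}] We have already proved 1-. Since
$\omega_C^{-2}\simeq\ko_C(-2)$, assertion 2- follows from theorem \ref{main} and
proposition \ref{obs}.

Let $(C_u,\eta_u)_{u\in U}$ be a family of Prym curves, whose member at $u_0$ is
$(C,\eta)$. After shrinking $U$, the curves $C_u$ are simultaneously
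Prym-canonically embedded in $\P$, and by semicontinuity
$h^0(N_{C_u/\P}\ot\omega_{C_u}^{-1})\leq1$. Let $Z\subset U$ be the closed subset
where equality holds, with its reduced structure. If $u\notin Z$, then $C_u$ lies
on no admissible surface, by \ref{adm} and \ref{rib}.

By Grauert's theorem, after shrinking $U$ again, there is a family of generators
$\sigma_u$ of $H^0(N_{C_u/\P}\ot\omega_{C_u}^{-1})$ parametrized by $Z$. We may
assume that they vanish nowhere, as this is true for $\sigma_{u_0}$. They define a
flat family of ribbons $(X_u)_{u\in Z}$, and $X_u$ is the only ribbon of $\P$ on
$C_u$ with conormal bundle $\omega_{C_u}^{-1}$. The $X_u$ are local complete
intersections, so the sheaves $\ki_{X_u}\ot\ko_{C_u}$ form a family of vector
bundles. By theorem \ref{main} and semicontinuity, $X_u$ is strongly obstructed
for $u\in Z$ near $u_0$. By proposition \ref{obs} and \ref{adm}, the curve $C_u$
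then lies on no admissible surface. This proves 3-.
\end{proof}
\end{sub}

\end{document}
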